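# Mori dream blow-ups of the plane along a cubic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all blow-ups of the complex projective plane at smooth, possibly infinitely near, points of a reduced cubic whose Cox ring is finitely generated. The case left open by earlier work is that of anticanonical Iitaka dimension zero. There the answer consists of the surfaces with trivial period, two infinite series with period of order two, and finitely many further combinatorial types.

## Introduction

Let $X$ be a smooth projective rational surface over $\mathbb C$. It is called a *Mori dream surface* if its Cox ring
$$\mathcal R(X)=\bigoplus_{L\in\operatorname{Pic}(X)}H^0(X,L)$$
is finitely generated. This always happens when $\kappa(-K_X)=2$ [TVV]. When $\kappa(-K_X)=1$ it is governed by the Mordell–Weil group of an elliptic fibration [AL], and generators of $\mathcal R(X)$ for the extremal elliptic surfaces were found in [AGL]. This paper concerns the next value, $\kappa(-K_X)=0$, for blow-ups of the plane along a cubic.

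Let $D\subset\mathbb P^2$ be a reduced cubic. Let $X$ be obtained by successively blowing up $r$ smooth points of $D$ and of its strict transforms. The classes orthogonal to all components of $D$ form the root lattice $\Lambda$ of a diagram $T=T_{p,q,s}$ with $p\le q\le s$. Up to the order of the indices, $T$ is

- $T_{2,3,r-3}$ if $D$ is irreducible;
- $T_{2,r_1-2,r_2+1}$ for $r_1$ points on a conic and $r_2$ on a line;
- $T_{r_1,r_2,r_3}$ for $r_1,r_2,r_3$ points on three lines.

Restriction to $D$ gives the *period* $\chi\colon\Lambda\to\operatorname{Pic}^0(D)$, whose image we call $G$. We say that $T$ is *indefinite* if $\frac1p+\frac1q+\frac1s<1$. In that case $\kappa(-K_X)=0$.

**Main Theorem.** *Assume that $T$ is indefinite. Then $\mathcal R(X)$ is finitely generated if and only if $(T,\chi)$ appears in Table 1.*

| $G$ | $(p,q,s)$ | Condition on $\chi$ |
|---|---|---|
| $0$ | any | none |
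| $\mathbb Z/2$ | $(2,3,s)$, $s\ge7$ | none |
| $\mathbb Z/2$ | $(2,4,s)$, $s\ge5$ | $\chi(a_1+b_1+b_3)=0$ |
| $\mathbb Z/2$ | $(2,4,5)$, $(2,4,6)$, $(2,5,5)$, $(2,5,6)$, $(2,6,6)$, $(3,3,4)$, $(3,3,5)$, $(3,4,4)$, $(4,4,4)$ | split |
| $\mathbb Z/3$ | $(2,3,7)$, $(3,3,4)$ | isotropic |
| $(\mathbb Z/2)^2$ | $(2,3,7)$, $(2,3,8)$ | isotropic |

*Table 1. The roots $a_i,b_i$ are named in §1.1. Split and isotropic characters are defined in §3.1 and §4.*

For instance, the blow-up at $r\ge12$ smooth points of an irreducible cubic is a Mori dream surface exactly when $|G|\le2$. If $T$ is finite, then $X$ is always a Mori dream surface. If $T$ is affine, then $X$ is one exactly when the roots in $\ker\chi$ span $\Lambda_{\mathbb Q}$. These two known cases also follow from Proposition 2.3, so the classification covers every reduced cubic.

The description of these surfaces by a Weyl group and a period is due to Looijenga [Lo] and Harbourne [H1]. The criterion in Section 2 is a variant of their theory, and the new part of the paper is the classification. The closest result we know is due to Li [Li], who proved that Looijenga pairs with trivial period and at most six boundary components are Mori dream surfaces. This contains the first row of Table 1 for nodal $D$. Nikulin has classified surfaces with polyhedral cone of curves under strong bounds on their negative curves (see [N3]), and we use his list of 2-reflective lattices [N1].

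Our combinatorial tool is the numbers game of Mozes [M], whose version modulo two appears in [R]. The second row of the table can also be deduced from the finiteness of the set of fully commutative elements in type $E_n$ [S]. We do not compute presentations of the Cox rings, and we do not treat surfaces with $\kappa(-K_X)=0$ that are not of the above form.

Section 1 fixes notation and introduces extremal characters. Section 2 shows that $X$ is a Mori dream surface if and only if its period is extremal. Extremal characters of order two are classified in Section 3, and the remaining ones in Section 4. Section 5 gives applications to distinct points and to surfaces with pseudoeffective anticanonical class.

## 1. Basic setup

### 1.1. Blow-ups along a cubic

The strict transform of the cubic is isomorphic to it and lies in $|-K_X|$. We denote it again by $D$. Let $D_j$ be its components, let $d_j$ be their degrees, and let $p_{j1},\dots,p_{jr_j}\in D_j$ be the centers, with repetitions. If $r_j<d_j^2$ for some $j$, then $D_j^2>0$, so $-K_X$ is big and $X$ is a Mori dream surface by [TVV]. We therefore assume $r_j\ge d_j^2$ for all $j$.

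Let $h$ be the class of a line and $e_{ji}$ the total exceptional class of $p_{ji}$. Among repeated centers, later blow-ups receive larger indices. We call such a basis $(h,e_{ji})$ of $\operatorname{Pic}(X)$ a *marking*. We have $D_j=d_jh-\sum_ie_{ji}$. The lattice $\Lambda$ has a basis of *simple roots*
$$\alpha_0=h-\sum_j\sum_{i\le d_j}e_{ji},\qquad e_{ji}-e_{j,i+1}\quad(1\le i<r_j).$$
They have square $-2$, and two distinct ones have product $1$ or $0$ according to whether or not they are adjacent in $T$.

We identify nodes with simple roots. The central node of $T_{p,q,s}$ is $o$. The three arms, numbered away from $o$, are
$$A=(a_1,\dots,a_{p-1}),\quad B=(b_1,\dots,b_{q-1}),\quad C=(c_1,\dots,c_{s-1}).$$
The reflections $s_\alpha(x)=x+(x\cdot\alpha)\alpha$ in the simple roots generate the Coxeter group $W$ of $T$, which acts faithfully on $\Lambda$ and on $\operatorname{Pic}(X)$. The *roots* are the images of the simple roots, and they form one orbit. An indefinite diagram contains $T_{3,3,4}$, $T_{2,4,5}$ or $T_{2,3,7}$.

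The group $\operatorname{Pic}^0(D)$ is an elliptic curve if $D$ is smooth, and is $\mathbb C^*$ or $\mathbb C$ otherwise. It is divisible and acts simply transitively on the smooth points of $D$ lying on each $D_j$. Hence every homomorphism $\Lambda\to\operatorname{Pic}^0(D)$ occurs as a period.

### 1.2. Extremal characters

A *character* of $T$ is a homomorphism $\chi$ from $\Lambda$ to an abelian group. Its *conjugates* are the characters $\chi\circ w$ with $w\in W$.

We regard $\chi$ as a labeling of the nodes. A node $\alpha$ with nonzero label may be *fired*, which replaces $\chi$ by $\chi\circ s_\alpha$. This adds the label of $\alpha$ to those of its neighbors and then changes its sign. Let $\mathcal W(\chi)\subset W$ be the set of products $s_{\beta_1}\cdots s_{\beta_n}$ such that $\beta_1,\dots,\beta_n$ can be fired in this order.

**Definition 1.1.** The character $\chi$ is *extremal* if $\mathcal W(\chi)$ is finite.

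Let $W_\chi$ be generated by the reflections in the roots of $\ker\chi$. A firing sequence is a gallery of Weyl chambers that crosses no mirror of such a root. Thus $\mathcal W(\chi)$ indexes the Weyl chambers lying in the fundamental chamber of $W_\chi$. In particular, every reduced word for an element of $\mathcal W(\chi)$ is a firing sequence. Moreover, $\mathcal W(\chi)$ is a set of representatives for $W_\chi\backslash W$ [Dy]. So $\chi$ is extremal if and only if $W_\chi$ has finite index.

**Lemma 1.2.**

1. *Extremality is preserved by conjugation, by composition with a homomorphism, and by restriction to a connected subdiagram.*
2. *If $W$ is infinite and $\chi$ is extremal, then the roots in $\ker\chi$ span $\Lambda_{\mathbb Q}$. In particular $\chi$ has finite image.*
3. *If $T$ is affine and the roots in $\ker\chi$ span $\Lambda_{\mathbb Q}$, then $\chi$ is extremal.*

*Proof.* Conjugating $\chi$ conjugates $W_\chi$. The other two operations can only shrink $\mathcal W(\chi)$. This proves (1).

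For (2), let $N\subset W_\chi$ be a normal subgroup of finite index in $W$. The vectors $nx-x$, for $n\in N$ and $x\in\operatorname{Pic}(X)$, span a $W$-invariant subspace of the span of the roots in $\ker\chi$. An invariant subspace of $\Lambda_{\mathbb Q}$ is either the whole space or lies in the radical. The radical is zero for indefinite $T$, and is spanned by the null root $\delta$ for affine $T$. An isometry of $\operatorname{Pic}(X)$ of the form $x\mapsto x+f(x)\delta$ is the identity. Since $N\neq1$, our subspace is the whole space.

In (3), some positive integer $n$ kills $\chi(\delta)$. If a root $\alpha$ lies in $\ker\chi$, so does the root $\alpha+n\delta$. The products $s_\alpha s_{\alpha+n\delta}$ generate a subgroup of finite index in the translation group. ∎

### 1.3. Cox rings

We use two known results.

- A smooth projective rational surface is a Mori dream surface if and only if its nef cone is rational polyhedral and every nef divisor is semiample [AHL, Corollary 2.6].
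- If $|-K_X|\ne\emptyset$ and $L$ is nef with $-K_X\cdot L\ge2$, then $|L|$ is base point free [H2, Theorem III.1].

## 2. A criterion for finite generation

We first give firing a geometric meaning.

**Lemma 2.1.** *Let $\alpha$ be a simple root. If $\chi(\alpha)=0$, then $\alpha$ is effective. Otherwise $s_\alpha$ takes the given marking to another marking of $(X,D)$.*

*Proof.* Let $\alpha=e_{ji}-e_{j,i+1}$. Then $\chi(\alpha)=0$ exactly when $p_{ji}=p_{j,i+1}$, and in that case $\alpha$ is effective. Otherwise the two indices can be exchanged.

Now let $\alpha=\alpha_0=h-e-e'-e''$, and let $Z\subset D$ be the divisor formed by the three centers. If $\chi(\alpha_0)=0$, then $Z$ is cut out by a line, so $\alpha_0$ is effective.

Suppose $\chi(\alpha_0)\neq0$. A line containing $Z$ cannot be a component of $D$, because $Z$ has a point on each component and lies in the smooth locus. It would therefore cut out $Z$, which is impossible. So $Z$ is a noncollinear curvilinear scheme of length three, and the conics through it define a quadratic Cremona transformation. The resulting morphism $X\to\mathbb P^2$ has line class $s_\alpha h$ and total exceptional classes $s_\alpha e_{ji}$.

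These classes are correctly ordered, since $s_\alpha$ fixes the differences of $e,e',e''$ and the remaining blow-ups come later. Finally, $s_\alpha$ fixes each $D_j$. Hence the image of $D$ is a reduced cubic with components of degrees $d_j$ and multiplicity one at all centers. ∎

Let $\mathcal C\subset\operatorname{Pic}(X)_{\mathbb R}$ be the rational polyhedral cone of classes having nonnegative product with all simple roots, all $e_{ji}$ and all $D_j$.

**Lemma 2.2.** *Each cone $w\mathcal C$ with $w\in\mathcal W(\chi)$ consists of nef classes. Every integral nef class lies in one of them.*

*Proof.* By Lemma 2.1, each $w\in\mathcal W(\chi)$ takes the marking to a marking. For the first claim we may thus take $w=1$. Let $L=\ell h-\sum\mu_{ji}e_{ji}\in\mathcal C$, so that
$$\mu_{j1}\ge\mu_{j2}\ge\dots\ge0,\qquad \ell\ge\sum_j\sum_{i\le d_j}\mu_{ji}.$$
The curves contracted in $\mathbb P^2$ have classes $e_{ji}$ or $e_{ji}-e_{ji'}$ with $i<i'$. So $L$ is nonnegative on them, and on the $D_j$.

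Any other integral curve has class $dh-\sum m_{ji}e_{ji}$ with $0\le m_{ji}\le d$ and $\sum_im_{ji}\le dd_j$. Hence
$$\sum\mu_{ji}m_{ji}\le d\sum_j\sum_{i\le d_j}\mu_{ji}\le d\ell,$$
and $L$ is nef.

Now let $L$ be integral and nef. If $L\notin\mathcal C$, then $L\cdot\alpha<0$ for some simple root $\alpha$. This root is not effective, so we can fire it and pass to the new marking. Firing $\alpha_0$ lowers the nonnegative integer $L\cdot h$. The other firings keep it fixed and sort the multiplicities. The process therefore stops. ∎

**Proposition 2.3.** *The surface $X$ is a Mori dream surface if and only if its period is extremal.*

*Proof.* A Mori dream surface has finitely many negative curves, hence finitely many markings. So $\mathcal W(\chi)$ is finite by Lemma 2.1.

Conversely, let $\chi$ be extremal. By Lemma 2.2 the nef cone is rational polyhedral. Let $L\neq0$ be a nef divisor. If $L\cdot D>0$, then $|2L|$ is base point free.

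Otherwise $L\in\Lambda$. Then $\Lambda$ is not negative definite, so $W$ is infinite and $G$ is finite by Lemma 1.2. After replacing $L$ by a multiple, we have an exact sequence
$$0\to\mathcal O_X(K_X+L)\to\mathcal O_X(L)\to\mathcal O_D\to0.$$

Suppose $L^2=0$. Since $h^1(\mathcal O_D)=1$ and $h^2(K_X+L)=0$, we get $h^1(L)\ge1$. Riemann–Roch gives $h^0(L)\ge2$. The moving part of $|L|$ is nef and orthogonal to $L$, hence proportional to $L$ by the Hodge index theorem. It has square zero, so it is base point free, and $L$ is semiample.

Suppose $L^2>0$. Then $h^1(K_X+L)=0$, so the base locus of $|L|$ is disjoint from $D$. A curve in the stable base locus of a nef and big divisor on a surface has degree zero on that divisor. Here it also has degree zero on $K_X$, so it is a $(-2)$-curve. Contract these curves to rational double points. Then $L$ descends to a Cartier divisor with finite stable base locus, which is semiample by the Zariski–Fujita theorem. ∎

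## 3. Characters of order two

In this section characters take values in $\mathbb F_2$.

### 3.1. Quadratic forms

Put $V=\Lambda/2\Lambda$, let $R$ be the radical of its alternating form, and let $d=\dim V/R$. The group $W$ fixes $R$ pointwise. The rank of the adjacency matrix of a tree is twice its matching number. Hence
$$\frac d2=\Big\lfloor\frac{p-1}2\Big\rfloor+\Big\lfloor\frac{q-1}2\Big\rfloor+\Big\lfloor\frac{s-1}2\Big\rfloor+\epsilon,\tag{3.1}$$
where $\epsilon=1$ if $pqs$ is even and $\epsilon=0$ otherwise.

The quadratic forms on $V$ that refine the alternating form are exactly
$$Q_\chi(v)=\tfrac12v^2+\chi(v)\pmod2 .$$
We call $\chi$ *split* if $Q_\chi$ vanishes on $R$ and has Arf invariant $0$ on $V/R$. We call it *twisted* if $Q_\chi$ vanishes on $R$ and has Arf invariant $1$. Both properties, and the restriction $\chi|_R$, are invariant under conjugation.

**Lemma 3.1.** *Let $T$ be indefinite, and let $\chi,\chi'$ be nonzero characters that agree on $R$. If $Q_\chi|_R=0$, assume also that their Arf invariants agree. Then $\chi$ and $\chi'$ are conjugate.*

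*Proof.* For a connected graph containing $E_6$, the classes of roots are exactly the $u\in V\setminus R$ with $Q_0(u)=1$ [J]. If also $\chi(u)=1$, the corresponding reflection takes $\chi$ to $\chi+(u\cdot{-})$.

Write $\chi'=\chi+(v\cdot{-})$, and assume $v\notin R$. We can arrange that $Q_\chi(v)=0$. Indeed, if $Q_\chi|_R=0$, then $Q_\chi(v)$ is the difference of the Arf invariants. Otherwise we change $v$ by an element of $R$. Thus $Q_0(v)=\chi(v)$. If this value is $1$, one reflection suffices.

Suppose it is $0$. As $\chi'\ne0$, the equations $\chi(u)=1$ and $u\cdot v=0$ define a nonempty affine subspace of codimension two. Since $d\ge8$, it contains a translate of a nondegenerate four-dimensional subspace. On this translate $Q_0$ takes the value $1$ at least six times, and distinct points are distinct modulo $R$. So we can choose $u$ in it with $Q_0(u)=1$ and $u,u+v\notin R$. The reflections in $u$ and then in $u+v$ take $\chi$ to $\chi'$. ∎

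**Lemma 3.2.** *Let $T'\subset T$ be a subdiagram with data $V',R',d'$. Put $i=\dim R'-\dim(R\cap V')$, and let $\chi'$ be a split or twisted character of $T'$.*

1. *For every linear form $\psi$ on $R$ vanishing on $R\cap V'$, there is an extension $\chi$ of $\chi'$ with $Q_\chi|_R=\psi$.*
2. *For $\psi=0$, the extension can be chosen with the same Arf invariant as $\chi'$. It can be chosen with the other Arf invariant if and only if $d>d'+2i$.*

*Proof.* We have $R\cap V'\subset R'$. So $Q_{\chi'}$ and $\psi$ define a quadratic refinement on $V'+R$, and this extends to $V$.

For (2), write the image of $V'$ in $V/R$ as $N\perp I$. Here $N$ is nondegenerate of dimension $d'$, and $I$ is the image of $R'$, of dimension $i$. We must choose a quadratic refinement on $N^\perp$ that vanishes on $I$. One with Arf invariant $0$ always exists. One with Arf invariant $1$ exists exactly when $\dim N^\perp>2i$. ∎

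**Lemma 3.3.** *The affine diagrams $T_{3,3,3}$ and $T_{2,4,4}$ have nonextremal characters, and all such characters are twisted.*

*Proof.* The roots have the form $\beta+k\delta$, with $\beta$ a root of $E_6$ or $E_7$. By Lemma 1.2, $\chi$ is nonextremal exactly when $\chi(\delta)=0$ and the roots $\beta$ killed by $\chi$ have less than full rank.

The nonzero characters of $E_6$ form two orbits, with kernel root systems $A_5+A_1$ and $D_5$. Those of $E_7$ form three orbits, with kernel root systems $D_6+A_1$, $A_7$ and $E_6$. So in each case there is one nonextremal orbit.

For $T_{3,3,3}$ it is represented by the labeling with $1$ on $a_2,c_2$ and $0$ elsewhere. The radical is spanned by $\delta$, and $Q_\chi(\delta)=0$. On the $E_6$ obtained by deleting $c_2$, we have $\chi=(v\cdot{-})$ with $v=a_1+c_1$ and $Q_0(v)=0$.

For $T_{2,4,4}$ it is represented by the labeling with $1$ on $b_3,c_3$ and $0$ elsewhere. The radical is spanned by
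$$y=a_1+b_1+b_3,\qquad y'=a_1+c_1+c_3,$$
and $Q_\chi$ vanishes on both. On $E_6$ we have $\chi=0$.

In both cases the Arf invariant equals that of $Q_0$ on $E_6$, which is $1$. ∎

### 3.2. Necessary conditions

**Proposition 3.4.** *Every nonzero extremal character $\chi\colon\Lambda\to\mathbb F_2$ of an indefinite diagram appears in Table 1.*

*Proof.* There is nothing to prove for $T_{2,3,s}$. Otherwise take $T'=T_{3,3,3}$ if $p\ge3$, and $T'=T_{2,4,4}$ if $p=2$. Then $d'=6$. Pairing $R'$ with the nodes outside $T'$ gives:

- $R\cap V'=0$ and $i=1$, if $p\ge3$;
- $R\cap V'=\langle y\rangle$ and $i=1$, if $p=2$ and $q=4$;
- $R\cap V'=0$ and $i=2$, if $p=2$ and $q\ge5$.

Since $Q_0(y)=1$, the condition $Q_\chi|_{R\cap V'}\neq0$ gives exactly the third row of the table. So assume $Q_\chi|_{R\cap V'}=0$.

By Lemma 1.2, $\chi$ is not conjugate to any extension of a nonextremal character of $T'$. Lemmas 3.1, 3.2 and 3.3 then force $\chi$ to be split and $d=6+2i$. By (3.1), the solutions in the three cases are

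- $(3,3,4)$, $(3,3,5)$, $(3,4,4)$, $(4,4,4)$;
- $(2,4,5)$, $(2,4,6)$;
- $(2,5,5)$, $(2,5,6)$, $(2,6,6)$. ∎

### 3.3. Infinite firing sequences

Call a node *lit* if its label is $1$. Firing a node leaves it lit and switches the labels of its neighbors.

Suppose $\chi$ is not extremal. By König's lemma there is an infinite firing sequence whose finite segments are reduced words. Record the labeling and the fired node at each step, and pass to an element of a minimal subshift in the limit set of this sequence. We obtain a doubly infinite sequence, which we call a *play*, with three properties:

- its labelings are conjugates of $\chi$;
- its finite segments are reduced firing sequences;
- a node that is fired at all is fired infinitely often in both directions.

Between two consecutive firings of a node, its neighbors are fired an even number of times in total, since the node is lit on both occasions. This number is positive, since the word is reduced.

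Call the intervals between consecutive firings of $o$ *slots*. An arm is *active* in a slot if its first node is fired there, and *idle* otherwise.

**Lemma 3.5.** *Let $(x_1,\dots,x_{n-1})$ be an arm and put $x_0=o$. In a play the following hold.*

1. *Between consecutive firings of $x_j$, $j\ge1$, the node $x_{j-1}$ is fired $k\ge1$ times. The node $x_{j+1}$ is fired there once if $k$ is odd, and not at all if $k$ is even. For $j=n-1$, the number $k$ is even.*
2. *The node $o$ is fired. In each slot exactly one arm is idle, and the first nodes of the other two are fired once each.*
3. *The arm is not active in $n$ consecutive slots.*

*Proof.* We prove (1) by descending induction on $j$. For $j=n-1$ it is the observation above. If it holds for $j+1$, then $x_{j+1}$ is fired at most once between consecutive firings of $x_j$. The same observation then gives (1) for $j$.

By (1), the node $o$ is fired, and each of its three neighbors is fired at most once per slot. Their total is even and positive, which gives (2).

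If (3) failed, then by (1) and induction each $x_j$ would have $n-j+1$ consecutive firings separated by single firings of $x_{j-1}$. For $j=n-1$ this contradicts (1). ∎

**Proposition 3.6.** *All characters with $G=\mathbb Z/2$ in Table 1 are extremal.*

*Proof.* Each diagram in the fourth row lies in $T_{2,6,6}$, $T_{3,3,5}$ or $T_{4,4,4}$. Split characters extend to split characters by Lemma 3.2. So by Lemma 1.2 it suffices to treat these three diagrams and the two infinite series. In each case we assume that a play exists and derive a contradiction from Lemma 3.5.

When $p=2$, the label of $a_1$ changes exactly when $o$ is fired. We number the slots so that $a_1$ is lit in the even ones. Then $B$ and $C$ are active in every odd slot.

*The diagrams $T_{2,3,s}$ and $T_{2,4,s}$.* The arm $C$ is idle in some slot $t$, necessarily even. Then $B$ is active in slots $t-1,t,t+1$. This is impossible for $q=3$.

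For $q=4$, the firing of $b_1$ in slot $t$ is the only one between two consecutive firings of $b_2$. Hence $b_3$ is fired in this interval, so it is lit throughout the interval. At the moment when $b_1$ is fired, the nodes $a_1,b_1,b_3$ are therefore all lit. Since $y\in R$, this gives $\chi(y)=1$, contrary to the assumption.

*The diagram $T_{2,6,6}$.* The vector $z=a_1+b_1+b_3+b_5$ lies in $R$ and has $Q_0(z)=0$. So $\chi(z)=0$.

Let $t<t'$ be consecutive among the even slots in which $B$ is active. Suppose that $k=(t'-t)/2$ is odd. Between the firings of $b_1$ in slots $t-1$ and $t'+1$, the node $b_2$ is fired four times. These firings are separated by $1$, $k$ and $1$ firings of $b_1$. Consequently $b_3$ is fired three times between them, $b_4$ twice between those, and $b_5$ once between the two firings of $b_4$.

At the middle firing of $b_3$, both $b_3$ and $b_5$ are lit. The sum of their labels changes only when $b_2$ is fired. So this sum is also $0$ when $b_1$ is fired in slot $t+1$. At that moment $b_1$ is lit and $a_1$ is not, so $\chi(z)=1$, a contradiction.

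Thus the even slots in which $B$ is active are congruent modulo $4$. The same holds for $C$. In every even slot at least one of these arms is active. It follows that each of $B$ and $C$ is idle in exactly every fourth slot.

Then $b_2$ is fired twice and $b_3$ once per period, so $b_4$ and $b_5$ are never fired. The same holds on $C$, and the play stays in $T_{2,4,4}$. By Lemma 3.3, a conjugate of $\chi$ has twisted restriction to $T_{2,4,4}$. This contradicts Lemma 3.2, since $\chi$ is split and $d=10=d'+2i$.

*The diagram $T_{3,3,5}$.* Consider the word listing the idle arm of each slot. Any three consecutive letters include $A$ and $B$, and any five include $C$. So, up to exchanging $A$ and $B$, every $C$ is the middle of a subword $ABCAB$. If the next letter is not $C$, this subword continues as one of
$$ABCABACBA,\qquad ABCABABCA,\qquad ABCABBACB.$$
In the first two, $A$ is active in positions $2,3,5,7,8$. Two consecutive firings of $a_2$ are then separated by three firings of $a_1$. In the third, $B$ is active in positions $3,4,7$ and idle in positions $5,6$. Two consecutive firings of $b_2$ are then separated by one firing of $b_1$. Both situations contradict Lemma 3.5(1).

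So the word has period three. Consecutive firings of $c_2$ are separated by two firings of $c_1$, and $c_3,c_4$ are never fired. The play stays in $T_{3,3,3}$. As before, this contradicts Lemmas 3.2 and 3.3, now with $d=8=d'+2i$.

*The diagram $T_{4,4,4}$.* On an arm $(x_1,x_2,x_3)$, the sum of the labels of $x_1$ and $x_3$ changes exactly when $o$ is fired. The three sums agree, because vectors such as $a_1+a_3+b_1+b_3$ lie in $R$ and have $Q_0=0$. Number the slots so that the common sum is $1$ in the odd ones. Thus, at a firing of $x_1$, the node $x_3$ is lit if and only if the slot is even.

If an arm is active in slots $t-1,t,t+1$, then $x_3$ is lit when $x_1$ is fired in slot $t$, as in the first case. So $t$ is even. Hence every arm is idle in one of the slots $0,1,2$. By symmetry, assume that the idle arms are $A,B,C$ in this order.

Call an arm *dark* if neither $x_2$ nor $x_3$ is lit. This property can change only when $x_1$ is fired. Consider the labeling at the firing of $o$ between slots $0$ and $1$.

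- The arm $C$ is not dark, because $c_2$ is fired between the firings of $c_1$ in slots $0$ and $1$.
- The arm $B$ is not dark, because $b_3$ is lit just after the firing of $b_1$ in slot $0$.
- The arm $A$ is dark. Just after the firing of $a_1$ in slot $1$, the node $a_3$ is unlit. The arm is not dark at that point, since $a_2$ is fired before the next firing of $a_1$. So $a_2$ is lit, and just before the firing both nodes were unlit.

The pairs $(a_2,a_3)$, $(b_2,b_3)$, $(c_2,c_3)$, $(o,a_1+a_3)$ form a symplectic basis of $V/R$. The quadratic form of a labeling vanishes on a node exactly when that node is lit. As $o$ is lit, the Arf invariant is the number of dark arms, which is $1$. This contradicts the assumption that $\chi$ is split. ∎

## 4. Characters of higher order

Let $\ell$ be a prime. A character onto $(\mathbb Z/\ell)^k$ is *isotropic* if its components are $x\mapsto v_i\cdot x\bmod\ell$, for vectors $v_i\in\Lambda$ with $v_i\cdot v_j\equiv0\pmod\ell$ for all $i,j$.

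Put $M=\ker\chi$. If $M$ is *$\ell$-elementary*, meaning $\ell M^*\subset M$, then $\chi$ is isotropic. Indeed, its components are given by vectors of $\ell M^*\subset M$. Conversely, if $\Lambda$ is $\ell$-elementary and $\chi$ is isotropic, then $M$ is $\ell$-elementary, since $M^*=\Lambda^*+\sum\mathbb Z\,v_i/\ell$.

An even hyperbolic lattice is *2-reflective* if the reflections in its vectors of square $-2$ have a fundamental chamber of finite volume. Below, $U$ is the hyperbolic plane and the $ADE$ lattices are negative definite.

The lattices of $T_{3,3,4}$, $T_{2,4,5}$, $T_{2,3,7}$ and $T_{2,3,8}$ are
$$U\oplus E_6,\quad U\oplus E_7,\quad U\oplus E_8,\quad U\oplus E_8\oplus A_1.$$
In each case the simple roots are walls of one chamber of the $(-2)$-reflection group. In the first three cases they are all the walls, and the chamber is a simplex of finite volume with one cusp. Its cusp is the null root $\delta$ of the affine subdiagram. So in these cases $W\delta$ contains, up to sign, every primitive vector of square zero.

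We need the following part of Nikulin's list [N1]. The second assertion is read off from the lattices of ranks $8$, $9$, $10$ by comparing determinants.

**Theorem 4.1** (Nikulin). *The lattices*
$$U\oplus A_2^3,\quad U\oplus E_6\oplus A_2,\quad U\oplus D_4^2,\quad U\oplus D_6\oplus A_1^2,\quad U\oplus D_4^2\oplus A_1\tag{4.1}$$
*are 2-reflective. A 2-reflective sublattice of finite index at least three in $U\oplus E_n$, $n=6,7,8$, is either 2-elementary or isomorphic to one of the first two lattices in (4.1).*

An even hyperbolic 3-elementary lattice of rank greater than two is determined by its rank and determinant [RS]. An even hyperbolic 2-elementary lattice is determined by these and a parity invariant, which is forced in odd rank [N2]. Hence the kernels of the characters in the last two rows of Table 1 all appear in (4.1).

**Proposition 4.2.** *The characters in the last two rows of Table 1 are extremal.*

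*Proof.* Let $P$ be the chamber of $\Lambda$ described above. The chambers $wP$ and $ws_\alpha P$ are separated only by the mirror of $w\alpha$. So all the chambers $wP$ with $w\in\mathcal W(\chi)$ lie in one chamber of the $(-2)$-reflection group of $M$. That chamber has finite volume. The $wP$ have disjoint interiors and equal positive volume, so there are finitely many of them. ∎

For the converse we compare a character with its restrictions. Let $T'$ be $T_{3,3,4}$ or $T_{2,3,7}$, with lattice $\Lambda'$ and Weyl group $W'$.

**Lemma 4.3.** *Let $\chi$ be an extremal character of $T'$ onto $G=\mathbb Z/3$ or $(\mathbb Z/2)^2$. Then $\chi$ is isotropic. For each $g\in G$ it has a conjugate that takes the value $g$ on $\delta$ and maps $\delta^\perp\subset\Lambda'$ onto $G$.*

*Proof.* The kernel is 2-reflective, since $W_\chi$ has finite index. By Theorem 4.1 it is $\ell$-elementary, so $\chi$ is isotropic and the kernel appears in (4.1). Thus $\Lambda'=U\oplus E$ with $\chi|_U=0$.

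Choose a basis $f,f'$ of $U$ in the closed positive cone, with $f^2=f'^2=0$ and $f\cdot f'=1$. Choose $e\in E$ with $\chi(e)=g$. The vector $f+e-\frac12e^2f'$ lies in $W'\delta$ and has value $g$. It is orthogonal to $e'-(e\cdot e')f'$ for every $e'\in E$, and these vectors map onto $G$. ∎

Suppose that $T\supset T'$ contains the next node $\alpha$ on the arm $C$. Both $\alpha$ and $\delta$ have product $1$ with the last node of that arm in $T'$, and product $0$ with the other nodes of $T'$. Hence $z=\alpha-\delta$ is orthogonal to $\Lambda'$, and
$$\chi(s_\alpha x)=\chi(x)+(\delta\cdot x)\chi(\alpha)\quad(x\in\Lambda'),\qquad\chi(\alpha)=\chi(z)+\chi(\delta).\tag{4.2}$$
Conjugation by $W'$ does not change $\chi(z)$.

**Proposition 4.4.** *If $T$ is indefinite and the period of $X$ is extremal with $|G|>2$, then it appears in Table 1.*

*Proof.* By Lemma 1.2, $G$ is finite. It has at most two generators, and it is cyclic unless $D$ is smooth.

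Consider a nontrivial cyclic quotient of $G$ of prime power order. Some root maps to a generator. All roots are conjugate, so after conjugation the quotient character is surjective on any chosen subdiagram $T_{3,3,4}$, $T_{2,4,5}$ or $T_{2,3,7}$. Its kernel there is 2-reflective. By Theorem 4.1 the quotient has order $2$ or $3$, and order $3$ is impossible if $T\supset T_{2,4,5}$.

*Quotients of order three.* We show that $T_{3,3,5}$, $T_{2,3,8}$ and $T_{3,4,4}$ have no nonzero extremal character $\chi$ with values in $\mathbb Z/3$. By Lemma 4.3, each conjugate of such a character restricts on $\Lambda'$ to $(v\cdot{-})$, with $v\in\Lambda'$ and $v^2\equiv0\pmod3$. Here $v$ is determined modulo $3\Lambda'^*$. Since $|\det\Lambda'|$ is $1$ or $3$, the residue of $v^2$ is independent of this choice.

For $T_{3,3,5}$ and $T_{2,3,8}$, formula (4.2) replaces $v$ by $v+\chi(\alpha)\delta$. Thus every conjugate satisfies
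$$(\chi(z)+\chi(\delta))\,\chi(\delta)=0.$$
We may assume $\chi|_{\Lambda'}\ne0$. By Lemma 4.3, conjugation by $W'$ gives both $\chi(\delta)=1$ and $\chi(\delta)=2$, with the same $\chi(z)$. This is a contradiction.

For $T_{3,4,4}$, the vector $u=a_1+2a_2-b_1-2b_2$ lies in $3\Lambda'^*$. So every conjugate vanishes on $u$, and hence also on $s_{b_3}u=u-2b_3$. Thus every conjugate vanishes on $b_3$, and $\chi=0$.

It follows that, if $3$ divides $|G|$, then $T$ is $T_{3,3,4}$ or $T_{2,3,7}$. Theorem 4.1 then shows that $G=\mathbb Z/3$ and that $\chi$ is isotropic.

*The group $(\mathbb Z/2)^2$.* This is the only remaining possibility. Here $D$ is smooth and $T=T_{2,3,r-3}$. The centers lie in one coset of $G$, so they occupy at most four points of $D$. Order them so that each of these points occurs among the first ten. Then $\chi$ is surjective on the lattice $\Lambda'=U\oplus E_8$ of $T'=T_{2,3,7}$. If $r=10$, Lemma 4.3 finishes the proof, so assume $r\ge11$.

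The restriction of any conjugate to $\Lambda'$ is given by two vectors $u,v\in\Lambda'$, and $u\cdot v$ is even. This follows from Lemma 4.3 if the restriction is surjective. Otherwise it holds because $u$ and $v$ are dependent modulo $2$.

By (4.2), conjugation by $s_\alpha$ changes $u\cdot v$ modulo $2$ by
$$\det(\chi(\alpha),\chi(\delta))=\det(\chi(z),\chi(\delta)).$$
So this determinant vanishes. By Lemma 4.3 we can prescribe $\chi(\delta)$ without changing $\chi(z)$. Hence $\chi(z)=0$ for every conjugate that is surjective on $\Lambda'$. For $r=11$ we have $\Lambda=\Lambda'\oplus\mathbb Zz$, so $\chi$ is isotropic.

Suppose $r\ge12$, and let $\beta$ be the node after $\alpha$. The reflection $s_\beta$ fixes $\Lambda'$ pointwise and takes $z$ to $z+\beta$. So every conjugate that is surjective on $\Lambda'$ also vanishes on $\beta$.

By Lemma 4.3, we may assume that $\chi(\delta)\ne0$ and that $\chi$ is surjective on $\delta^\perp\subset\Lambda'$. By (4.2), $\chi\circ s_\alpha$ is still surjective on $\Lambda'$. Its value on $\beta$ is $\chi(\beta)+\chi(\alpha)=\chi(\delta)\neq0$, a contradiction. ∎

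*Proof of the Main Theorem.* By Proposition 2.3 we must decide when the period is extremal. The zero character is extremal, since no node can be fired. Propositions 3.4 and 3.6 settle the case $|G|=2$. Propositions 4.2 and 4.4 settle the case $|G|>2$. ∎

## 5. Applications

**Example 5.1.** Let $D$ be a smooth cubic with a flex $O$ as origin, and let $\tau\ne O$ be a point of $D$. Blow up $m\geq1$ times at $O$ and $n\ge1$ times at $\tau$, along $D$, with $m+n\ge11$. Then $G=\langle\tau\rangle$. So the Cox ring is finitely generated if and only if $2\tau=O$, however large $m$ and $n$ are.

Infinitely near centers are essential in Table 1, as the next result shows.

**Corollary 5.2.** *Let $X$ be the blow-up of $\mathbb P^2$ at distinct points lying on an arbitrary cubic. If $X$ is a Mori dream surface, then $\kappa(-K_X)\ge1$.*

*Proof.* A nonreduced cubic is supported on at most two lines, so we may assume that the cubic $D$ is reduced. Let $X'$ be the blow-up at those centers that are smooth points of $D$. It is an image of $X$, hence a Mori dream surface [O].

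Suppose that the diagram of $X'$ is indefinite. If $D$ is irreducible, it carries at least ten centers, while $|G|\le4$. If $D$ is reducible, some component carries at least four centers, while $|G|\le3$. Both are impossible, since the centers on one component are distinct and lie in one $G$-orbit.

So the intersection matrix of the components of $D$ on $X'$ is not negative definite. These components therefore support a nonzero effective nef divisor, which is semiample. Its pull-back to $X$ is supported on the total transform of $D\subset X'$. The remaining centers have multiplicity at least two on $D$, so this total transform is the support of an anticanonical divisor. Hence $\kappa(-K_X)\ge1$. ∎

The case of an irreducible cubic has an intrinsic formulation.

**Corollary 5.3.** *Let $X$ be a smooth projective surface with $q(X)=0$ and $-K_X$ pseudoeffective. Assume that $X$ contains an integral curve of negative self-intersection other than a smooth rational curve. Then $\mathcal R(X)$ is finitely generated if and only if $X$ is a blow-up of the plane at $r\ge10$ smooth, possibly infinitely near, points of an irreducible cubic and one of the following holds:*

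- *$|G|\le2$;*
- *$r=10$, $G=\mathbb Z/3$ and $\chi$ is isotropic;*
- *$r\le11$, $G=(\mathbb Z/2)^2$ and $\chi$ is isotropic.*

*Proof.* Let $D$ be such a curve. Adjunction gives $K_X\cdot D>0$, so $-K_X$ is pseudoeffective and numerically nonzero. All plurigenera therefore vanish, and $X$ is rational. Thus $h^0(K_X+D)=p_a(D)>0$.

The class $D=(K_X+D)+(-K_X)$ spans an extremal ray of the pseudoeffective cone. So a member of $|K_X+D|$ is $tD$ for an integer $0\le t<1$, and $D\sim-K_X$.

By adjunction, every smooth rational curve on $X$ has self-intersection at least $-2$. Hence $X$ is a blow-up of $\mathbb F_n$ with $n\le2$, and for $n=2$ no center lies on the negative section. Since $K_X^2<0$, at least one point is blown up, so $X$ has a birational morphism to $\mathbb P^2$. The image of $D$ is an irreducible cubic with multiplicity one at all $r=9-D^2$ centers. The Main Theorem now applies. ∎

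## References

[AGL] M. Artebani, A. Garbagnati, A. Laface, *Cox rings of extremal rational elliptic surfaces*, Trans. Amer. Math. Soc. 368 (2016).

[AHL] M. Artebani, J. Hausen, A. Laface, *On Cox rings of K3 surfaces*, Compos. Math. 146 (2010).

[AL] M. Artebani, A. Laface, *Cox rings of surfaces and the anticanonical Iitaka dimension*, Adv. Math. 226 (2011).

[Dy] M. Dyer, *Reflection subgroups of Coxeter systems*, J. Algebra 135 (1990).

[H1] B. Harbourne, *Blowings-up of $\mathbb P^2$ and their blowings-down*, Duke Math. J. 52 (1985).

[H2] B. Harbourne, *Anticanonical rational surfaces*, Trans. Amer. Math. Soc. 349 (1997).

[J] W. A. M. Janssen, *Skew-symmetric vanishing lattices and their monodromy groups*, I and II, Math. Ann. 266 (1983) and 272 (1985).

[Li] J. Li, *A cone conjecture for log Calabi–Yau surfaces*, arXiv:2207.12483.

[Lo] E. Looijenga, *Rational surfaces with an anti-canonical cycle*, Ann. of Math. 114 (1981).

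[M] S. Mozes, *Reflection processes on graphs and Weyl groups*, J. Combin. Theory Ser. A 53 (1990).

[N1] V. V. Nikulin, *Factor groups of groups of automorphisms of hyperbolic forms with respect to subgroups generated by 2-reflections. Algebrogeometric applications*, J. Soviet Math. 22 (1983).

[N2] V. V. Nikulin, *Integral symmetric bilinear forms and some of their applications*, Math. USSR Izv. 14 (1980).

[N3] V. V. Nikulin, *On algebraic varieties with finite polyhedral Mori cone*, arXiv:math/0305040.

[O] S. Okawa, *On images of Mori dream spaces*, Math. Ann. 364 (2016).

[R] M. Reeder, *Level-two structure of simply-laced Coxeter groups*, J. Algebra 285 (2005).

[RS] A. N. Rudakov, I. R. Shafarevich, *Surfaces of type K3 over fields of finite characteristic*, J. Soviet Math. 22 (1983).

[S] J. R. Stembridge, *On the fully commutative elements of Coxeter groups*, J. Algebraic Combin. 5 (1996).

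[TVV] D. Testa, A. Várilly-Alvarado, M. Velasco, *Big rational surfaces*, Math. Ann. 351 (2011).
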